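# Szegő's formula for the periodogram of a regular stationary sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the small values of the periodogram of a stationary ergodic sequence with finite second moment. We show that its logarithm is uniformly integrable in the frequency whenever the sequence is not determined by its remote past. No mixing rate, smoothness of the distribution or lower bound on the spectral density is needed. For every regular sequence it follows that the Kolmogorov–Szegő formula holds for the raw periodogram, up to Euler's constant. It also follows that the autoregressive spectral estimator of order $p\to\infty$ is consistent in $L^1$ exactly when $p=o(n)$. The convergence always holds in probability. It is almost sure, and hence quenched, unless a certain inner function has a singular factor. This exception does not occur for reversible Markov chains, nor for any sequence that is not determined by its two-sided tail.

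## 1. Introduction

For a stationary sequence $(X_k)$ with finite second moment, the Fourier transform and the periodogram are
$$S_n(t)=\sum_{k=1}^n e^{ikt}X_k,\qquad I_n(t)=\frac{|S_n(t)|^2}{2\pi n}.$$
Peligrad and Wu [21] proved that, for a regular sequence with spectral density $f$, the variable $I_n(t)$ is asymptotically $f(t)$ times a standard exponential, for almost every $t$. Barrera and Peligrad [4] obtained the quenched version, after a random centering. For extensions to random fields and random measures, see [10, 6]. These theorems need no rate of decay of the dependence.

A limit law controls bounded functionals of the periodogram. Prediction theory needs an unbounded one. By the Kolmogorov–Szegő formula, the error of the best linear one-step predictor is
$$\sigma^2=\exp\int\log(2\pi f)\,d\lambda ,$$
where $\lambda$ is normalized Lebesgue measure on the circle. It is natural to ask whether $I_n$ may be substituted for $f$, and whether autoregressions of high order fitted to the data recover $\sigma^2$ and $f$. Both questions depend on the very small values of $I_n$, about which a central limit theorem says nothing.

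Davis and Jones [11] and Hannan and Nicholls [15] studied the averaged log-periodogram of Gaussian series. Non-Gaussian results have relied on Edgeworth expansions, and so on smooth distributions and quantitative weak dependence [8, 17, 12]. In the language of random polynomials, the problem is to find the Mahler measure of $\sum X_kz^k$. For independent coefficients, see Nazarov, Nishry and Sodin [20], Choi and Erdélyi [9], Yakir [23] and Kawada [18]. Angst, Nguyen and Poly [2] obtained small-ball estimates for $m$-dependent coefficients and counted real zeros with them. For autoregressive estimators, the classical results of Berk [5] and An, Chen and Hannan [1] give pointwise or uniform consistency. They assume a linear structure, a spectral density bounded away from zero and a slowly growing order.

We show that regularity alone answers both questions. The main step, Theorem 1, asks even less: that $X_0$ is not measurable with respect to the remote past.

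The proof uses no small-ball estimate. If $S_n$ is extremely small on some arcs, then narrow-band filters with very large gain produce a small output from the data. The positions of these arcs carry little entropy. Conditioning on them therefore hardly changes the way in which an innovation affects the future, and this response must have small filtered output too. But the response is an analytic function, and Jensen's inequality limits how small it can be. The remaining obstacle is a possible singular inner factor of the response, which we handle with a Toeplitz determinant.

Section 2 states the results and Section 3 gives applications. The proofs are in Section 4, and three auxiliary lemmas are in Section 5.

## 2. Definitions, background and results

Let $T$ be an ergodic, invertible, bimeasurable transformation preserving the probability $\mathbb P$. Let $\mathcal F_0\subseteq T^{-1}\mathcal F_0$ be a $\sigma$-algebra, and put $\mathcal F_k=T^{-k}\mathcal F_0$ and $\mathcal F_{-\infty}=\bigcap_k\mathcal F_k$. Let $X_0$ be real, square integrable and $\mathcal F_0$-measurable, and put $X_k=X_0\circ T^k$. We write $\mathbb E_k=\mathbb E(\cdot|\mathcal F_k)$ and $P_k=\mathbb E_k-\mathbb E_{k-1}$.

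The sequence is *nondeterministic* if $X_0$ is not $\mathcal F_{-\infty}$-measurable. It is *regular* if $X_0\ne0$ and $\mathbb E(X_0|\mathcal F_{-\infty})=0$.

We identify a sequence $(x_j)$ with $\sum x_jz^j$, where $z=e^{it}$, and write $\|\cdot\|$ for the norm of $\ell^2(\mathbb Z)=L^2(\lambda)$. The *response*
$$\Phi(z)=\sum_{j\ge0}P_0(X_j)z^j$$
is a random element of the Hardy space $H^2$, because
$$\mathbb E\|\Phi\|^2=\mathbb EX_0^2-\mathbb E\big[\mathbb E(X_0|\mathcal F_{-\infty})^2\big].$$
It is nonzero exactly when the sequence is nondeterministic.

In that case, let $\mathcal M$ be the smallest closed subspace of $H^2$ that is invariant under multiplication by $z$ and contains $\Phi$ almost surely. By Beurling's theorem [13], $\mathcal M=\theta H^2$ for an inner function $\theta$. We denote by $\kappa$ the total mass of the singular measure of $\theta$. Thus $\kappa=0$ means that $\theta$ is a Blaschke product.

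A regular sequence has a spectral density $f$, and $g:=2\pi f=\mathbb E|\Phi(e^{it})|^2$. Since $g$ dominates the squared modulus of a nonzero $H^2$ function, $\log g$ is integrable and $\sigma^2>0$. Let $\zeta$ be a standard complex normal variable. Then $\mathbb E|\zeta|^2=1$ and $\mathbb E\log|\zeta|^2=-\gamma$, where $\gamma$ is Euler's constant.

**Theorem A (Peligrad and Wu [21]).** *If the sequence is regular, then $S_n(t)/\sqrt n\Rightarrow\sqrt{g(t)}\,\zeta$ for almost every $t$.*

To measure the small values of $S_n$, put, for $K\ge1$ and real $y$,
$$\Lambda_n(K,y)=\int\log^+\frac{e^{-K}\sqrt n}{|S_n(t-iy/n)|}\,d\lambda(t).$$
The case $y=0$ concerns the periodogram itself.

**Theorem 1.** *Let the sequence be nondeterministic and let $y\in\mathbb R$.*

(a) *For every $\varepsilon>0$, $\ \lim_{K\to\infty}\limsup_{n\to\infty}\mathbb P(\Lambda_n(K,y)>\varepsilon)=0$.*

(b) *Almost surely, $\ \lim_{K\to\infty}\limsup_{n\to\infty}\Lambda_n(K,y)\le C\kappa$, where $C$ is an absolute constant.*

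This yields the Kolmogorov–Szegő formula for the periodogram.

**Theorem 2.** *If the sequence is regular, then*
$$\int\log I_n\,d\lambda\longrightarrow\int\log f\,d\lambda-\gamma .$$
*More generally, for every real $y$,*
$$\int\log\frac{|S_n(t-iy/n)|^2}{n}\,d\lambda(t)\longrightarrow\log\sigma^2-\gamma+\log\int_0^1e^{2yx}dx. \tag{1}$$
*The convergence is in probability, and it is almost sure if $\kappa=0$.*

Equivalently, the Mahler measure of $\sum_{k\le n}X_kz^k$ is asymptotic to $e^{-\gamma/2}\sigma\sqrt n$.

Next put $U_n=|S_n|^2/n$. The Yule–Walker estimators of order $p$ are
$$\hat\sigma^2_{n,p}=\min\Big\{\int|Q|^2U_n\,d\lambda:\ \deg Q\le p,\ Q(0)=1\Big\},\qquad \hat f_{n,p}=\frac{\hat\sigma^2_{n,p}}{2\pi|\hat Q|^2},$$
where $\hat Q$ is the minimizing polynomial. The function $\hat f_{n,p}$ is the autoregressive, or maximum entropy, spectral estimator.

**Theorem 3.** *Let the sequence be regular.*

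(a) *If $p_n\to\infty$ and $p_n\le q_n=o(n)$, then*
$$\max_{p_n\le p\le q_n}\Big(|\hat\sigma^2_{n,p}-\sigma^2|+\int|\hat f_{n,p}-f|\,d\lambda\Big)\longrightarrow0$$
*in probability, and almost surely if $\kappa=0$.*

(b) *For every $c>0$, almost surely $\ \liminf_n\inf_{p\ge cn}\int|\hat f_{n,p}-f|\,d\lambda>0$.*

### Discussion

When $\kappa=0$, the conclusions hold under $\mathbb P(\cdot|\mathcal F_0)(\omega)$ for almost every $\omega$. They need neither a random centering nor the condition $\mathbb E_0S_n(t)/\sqrt n\to0$ that is necessary at a fixed frequency [4, Theorem 2]. Since Theorem 3(a) is uniform in $p$, it covers any data-driven order in the stated range.

Theorem 1 fails for deterministic sequences. For $X_k=\pm(-1)^k$ one has $\int\log U_n\,d\lambda=-\log n$.

Our results concern integrals over all frequencies, and they give no rates. When $\kappa>0$, we do not know whether the convergence in Theorems 2 and 3 is almost sure. Theorem 1(b) still shows that the Mahler measure is almost surely of exact order $\sqrt n$.

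## 3. Applications

Convergence in probability needs nothing beyond regularity. We now check that $\kappa=0$ in the usual models. We use the fact that $\mathbb E(Y\Phi)\in\mathcal M$ for every $Y\in L^2$.

### 3.1. Functions of Markov chains

Let $(\xi_k)$ be a stationary ergodic Markov chain with operator $Q$, let $\mathcal F_k=\sigma(\xi_j,j\le k)$, and let $X_k=h(\xi_k)$ with $0\neq h\in L^2$.

**Corollary 4.** *Assume that the chain is reversible and that the spectral measure $\mu_h$ of $h$ does not charge $\pm1$. Then the limits in Theorems 2 and 3(a) hold almost surely for the chain started at almost every point.*

*Proof.* Since $Q^jh\to0$ in $L^2$, the sequence is regular. We have $P_0X_j=Q^jh(\xi_0)-Q^{j+1}h(\xi_{-1})$, and so
$$\mathbb E\big(\Phi(z)P_0X_0\big)=\int\frac{1-x^2}{1-zx}\,d\mu_h(x).$$
The real part of this function is at least $\frac12\int(1-x^2)\,d\mu_h>0$ in the disc. It therefore has no inner factor, and $\theta$ is constant. ∎

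### 3.2. Mixing sequences

Here $\mathcal F_k=\sigma(X_j,j\le k)$. The sequence is *bilaterally deterministic* if, for every $m$, all its terms are measurable with respect to $\sigma(X_i,|i|>m)$.

**Corollary 5.** *If the sequence is nondeterministic and not bilaterally deterministic, then $\kappa=0$.*

*Proof.* Choose $m$ and $|j|\le m$ such that $Y=X_j-\mathbb E(X_j|X_i,|i|>m)\ne0$. Then $F(z)=\sum_l\mathbb E(X_lY)z^{l+m}$ is a nonzero polynomial. We have $Y=\sum_{i\ge-m}P_iY$. Replacing $Y$ by the partial sum $Y_N$ over $i\le N$ gives
$$F_N(z)=z^m\,\mathbb E\Big(\Phi(z)\sum_{i=-m}^Nz^i\,(P_iY)\circ T^{-i}\Big)\in\mathcal M.$$
By the Cauchy–Schwarz inequality and Parseval's identity,
$$\int|F_N-F_{N'}|\,d\lambda\le(\mathbb E\|\Phi\|^2)^{1/2}\|Y_N-Y_{N'}\|_2 .$$
Hence $F\in\theta H^1$. The inner factor of a polynomial is a finite Blaschke product. ∎

An absolutely regular sequence has a trivial two-sided tail [7]. So the almost sure results hold for all nonzero, centered, square integrable functions of absolutely regular sequences, at any mixing rate. This includes aperiodic positive Harris chains.

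### 3.3. Linear and short memory processes

Let $X_k=\sum_{j\ge0}a_j\xi_{k-j}$, where $(\xi_k)$ are stationary ergodic square integrable martingale differences and $\sum a_j^2<\infty$. Then $\Phi=\xi_0\sum a_jz^j$, and $\theta$ is the inner factor of $\sum a_jz^j$. Thus $\kappa=0$ for martingale differences and for causal ARMA and fractional ARMA models. The transfer function $\exp(-\frac{1+z}{1-z})$ gives $\kappa>0$.

For a general regular sequence, suppose that $\sum_j\|P_0X_j\|_2<\infty$ and that the continuous function $f$ is positive. Then $\mathbb E|\Phi(z)|^2$ is continuous on the closed disc and positive on the circle. It is also at most $|\theta(z)|^2\max g$. Hence $|\theta|$ is bounded below near the circle, and $\kappa=0$.

### 3.4. Zeros of random polynomials

The following radial law is known for independent coefficients [16, 23, 18]. At $y=0$ it says that half of the zeros lie in the unit disc.

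**Corollary 6.** *Let the sequence be regular, and let $Z_n(y)$ be the number of zeros of $\sum_{k=1}^nX_kz^k$ in $|z|\le e^{y/n}$. Then*
$$\frac{Z_n(y)}n\longrightarrow\frac1{1-e^{-2y}}-\frac1{2y}$$
*in probability, and almost surely if $\kappa=0$.*

*Proof.* By Jensen's formula, the left side of (1) is convex in $y$, with right derivative $2Z_n(y)/n$. Its limit is differentiable, so the derivatives converge. ∎

## 4. Proofs

Constants $C,c>0$ are absolute unless they carry a subscript.

We may assume that $\theta(0)\ne0$. Indeed, if $d$ is the least index with $P_0X_d\neq0$, then $X_0$ is $\mathcal F_{-d}$-measurable. Replacing $\mathcal F_0$ by $\mathcal F_{-d}$ divides $\theta$ by $z^d$.

### 4.1. Deep arcs and filters

Fix a parameter $L_0\ge128$. We write $\eta(L_0)$ for any quantity that depends only on $L_0$ and tends to $0$ as $L_0\to\infty$.

Let $n\ge L_0^2$. A dyadic arc $J$, with length $|J|=\lambda(J)$ and midpoint $t_J$, is *admissible* if $L_0/n\le|J|\le1/16$. Put $L_J=n|J|$. Let $J^*$ be the concentric arc of length $\min(512|J|,1)$. The *mass* of a family $\mathcal J$ of arcs is
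$$m_n(\mathcal J)=\sum_{J\in\mathcal J}|J|L_J=n\sum_{J\in\mathcal J}|J|^2 .$$

A *block* is an integer interval $b=(u,u+n]$. Put $S_b(t)=\sum_{k\in b}X_ke^{ikt}$. An admissible arc $J$ is *deep* for $b$ if
$$|S_b|\le e^{-L_J}\sqrt n\quad\text{on }J^*.$$
Admissible subarcs of a deep arc are deep. Let $\mathcal J_b$ be the family of maximal deep arcs, and let $D_n(L_0)=m_n(\mathcal J_{(0,n]})$. This quantity is nonincreasing in $L_0$. By Lemma 12 below, it controls $\Lambda_n$.

To an admissible arc we attach the filter
$$\varphi_J(z)=\Big(\frac8q\sum_{j=0}^{q-1}(ze^{-it_J})^j\Big)^{r_J},\qquad q=\frac1{16|J|},\quad r_J=\lfloor L_J/32\rfloor .$$
Its degree is at most $n/512$. Suppose that $t\in J$ and $1-|J|\le\rho\le1$, and take $z=\rho e^{it}$. Then each term of the sum is within $5q|J|<1/2$ of $1$. Therefore
$$|\varphi_J(\rho e^{it})|\ge4^{r_J}\qquad(t\in J,\ 1-|J|\le\rho\le1). \tag{2}$$

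On the circle, $|\varphi_J(e^{it})|\le\min(8,64|J|/d)^{r_J}$, where $d$ is the normalized distance from $t$ to $t_J$. Summing over all arcs of one admissible length, for which $r_J=r$, we get
$$\sum_J|\varphi_J(e^{it})|^2\le C\,64^{r},\qquad\sum_{J:\,t\notin J^*}|\varphi_J(e^{it})|^2\le C\,16^{-r}. \tag{3}$$
Note also that $64^{r_J}\le e^{0.13L_J}$.

A *configuration* in $[1,N]$ is a collection of disjoint blocks of lengths at least $L_0^2$, each with its family $\mathcal J_b$. For $b=(u,u+n]$ define the integer windows
$$V_b=(u+\tfrac n4,u+\tfrac{3n}4],\qquad W_b=(u+\tfrac n4,u+\tfrac{7n}8],\qquad W_b^+=(u+\tfrac n8,u+n].$$
For a sequence $x$, let $\varphi_Jx$ denote the convolution, and put
$$B(x)=\sum_b\sum_{J\in\mathcal J_b}\sum_{j\in W_b}|(\varphi_Jx)_j|^2 .$$
Define $B^+$ in the same way with the windows $W_b^+$. The terms belonging to $b$ involve only the $x_j$ with $j\in b$. Moreover,
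$$B(z^jx)\le B^+(x)\qquad\text{for }|j|\le L_0^2/8. \tag{4}$$

Let $0<\delta<1/2$. A time $k\in[1,N]$ is *$\delta$-good* if there is $\psi\in H^2$ with
$$\|\psi-1\|\le\delta\quad\text{and}\quad B(z^k\theta\psi)\le\delta .$$
Otherwise it is *$\delta$-bad*.

### 4.2. Most times are good

The next proposition contains the probabilistic part of the argument.

**Proposition 7.** *For each $\delta$ there is $L(\delta)$ with the following property. Let $L_0\ge L(\delta)$ and $N\ge L_0^2$, and let the blocks be chosen as a measurable function of $X_1,\dots,X_N$. Then the expected number of $\delta$-bad times is at most $\delta N$.*

*Proof.* **Step 1: the data have small output.** For $j\in W_b^+$, the number $(\varphi_JX)_j$ is a coefficient of $\varphi_JS_b$. So the contribution of $b$ to $B^+(X)$ is at most $\sum_J\int|\varphi_J|^2|S_b|^2d\lambda$.

On $J^*$ the integrand is at most $e^{-L_J}n$, and $\sum_J|J^*|\le512$. Off $J^*$ we use the second bound in (3). This gives
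$$\mathbb EB^+(X)\le\eta(L_0)\,N\,(1+\mathbb EX_0^2). \tag{5}$$

**Step 2: conditioning on the configuration.** Let $\mathcal N$ denote the configuration. There are at most $N/L_0^2$ blocks, and a block of length $n$ has at most $2n/L_0$ admissible arcs. Hence $\mathcal N$ takes at most $e^{CN/L_0}$ values. Put
$$\mathcal G_k=\mathcal F_k\vee\sigma(\mathcal N),\qquad \tilde P_k=\mathbb E(\cdot|\mathcal G_k)-\mathbb E(\cdot|\mathcal G_{k-1}).$$
Define the $H^2$-valued variables
$$Z=\sum_{i=1}^Nz^i\,\Phi\circ T^i,\qquad A_k=\tilde P_kZ\quad(1\le k\le N).$$
The $j$th coefficient of $Z$ is $\mathbb E_NX_j-\mathbb E_0X_j$. Since $\mathcal F_0\subseteq\mathcal G_{k-1}$ and $\mathcal G_k\subseteq\mathcal F_N$, the $j$th coefficient of $A_k$ is $\tilde P_kX_j$.

The variables $A_k$ have three properties. First, $\tilde P_k$ annihilates the terms of $Z$ with $i<k$, and the other terms lie in the closed subspace $z^k\mathcal M$. Thus
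$$A_k\in z^k\mathcal M\quad\text{a.s.} \tag{6}$$

Second, $B^+$ is a sum of squares of linear forms with $\mathcal G_0$-measurable coefficients. By Bessel's inequality,
$$\sum_{k=1}^N\mathbb EB^+(A_k)\le\mathbb EB^+(X). \tag{7}$$

Third, uniformly in $N$ and in the choice of the blocks,
$$\frac1N\sum_{k=1}^N\mathbb E\|A_k-z^k\Phi\circ T^k\|^2\to0\qquad(L_0\to\infty). \tag{8}$$
To see this, fix $m$. By Lemma 13, the coefficients with indices $k,\dots,k+m$ make a vanishing contribution to (8). These coefficients of the $A_k$ therefore have average energy $\sum_{j\le m}\|P_0X_j\|_2^2+o(1)$. On the other hand, orthogonality gives
$$\sum_k\mathbb E\|A_k\|^2\le\mathbb E\|Z\|^2=N\sum_{j\ge0}\|P_0X_j\|_2^2 .$$
So the remaining coefficients have average energy at most $\sum_{j>m}\|P_0X_j\|_2^2+o(1)$. Letting $m\to\infty$ proves (8).

Put $e_k=\|A_k-z^k\Phi\circ T^k\|+B^+(A_k)^{1/2}$. By (5), (7) and (8), $N^{-1}\sum_k\mathbb Ee_k^2\to0$ uniformly as $L_0\to\infty$.

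**Step 3: recovering $\theta$.** By the ergodic theorem, the points $\Phi\circ T^i$, $i\ge0$, are almost surely dense in the support of the law of $\Phi$. So the functions $z^j\Phi\circ T^i$ almost surely span a dense subspace of $\mathcal M$, and $\theta\in\mathcal M$.

We can therefore choose $\ell=\ell(\delta)$ such that the following event $G$ has probability at least $1-\delta/2$: there are numbers $|c_{ij}|\le\ell$ with
$$\Big\|\sum_{0\le i,j\le\ell}c_{ij}\,z^j\,\Phi\circ T^i-\theta\Big\|\le\delta/2 .$$
Let $L_0^2\ge8\ell$, $k\le N-\ell$ and $T^k\omega\in G$. With the coefficients belonging to $T^k\omega$, put
$$a=\sum_{i,j}c_{ij}z^{j-i}A_{k+i},\qquad E_k=\ell(\ell+1)\sum_{i=0}^\ell e_{k+i}.$$
By (6), $a=z^k\theta\psi$ for some $\psi\in H^2$. We have $\|\psi-1\|=\|a-z^k\theta\|\le\delta/2+E_k$, and $B(a)^{1/2}\le E_k$ by (4). Thus $k$ is $\delta$-good if $E_k\le\delta/2$. Markov's inequality finishes the proof. ∎

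### 4.3. Good times exclude deep arcs

For $F$ analytic in the disc, write
$$[F]_J=\frac1{|J|}\int_J\log\frac1{|F((1-|J|)e^{it})|}\,d\lambda(t).$$
Let $\mathcal E_n$ be the family of admissible arcs with $[\theta]_J\ge L_J/128$. This family is not random. We claim that, for every $L_0$,
$$m_n(\mathcal E_n)\le C\log\frac1{|\theta(0)|},\qquad\limsup_{n\to\infty}m_n(\mathcal E_n)\le C_1\kappa, \tag{9}$$
with an absolute constant $C_1$.

The first bound is Lemma 11(a). For the second, write $\theta=\theta_1\theta_2$, where $\theta_1$ is a finite Blaschke product and $\log(1/|\theta_2(0)|)\le\kappa+\varepsilon$. By Lemma 11(b), for large $n$ every $J\in\mathcal E_n$ satisfies $[\theta_2]_J\ge L_J/256$. Now apply Lemma 11(a) to $\theta_2$.

A single good time excludes most deep arcs outside $\mathcal E_n$.

**Lemma 8.** *If $b$ has length $n$ and $V_b$ contains a $\delta$-good time, then $m_n(\mathcal J_b\setminus\mathcal E_n)\le C\delta+\eta(L_0)$.*

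*Proof.* Let $k\in V_b$ be good, with function $\psi$. Put $a=\theta\psi$ and $\rho_J=1-|J|$. By (2) and Parseval's identity,
$$16^{r_J}\int_J|a(\rho_Je^{it})|^2d\lambda\le\sum_{0\le j\le n/8}|(\varphi_Ja)_j|^2+e^{-L_J/4}\|\varphi_Ja\|^2 .$$
Sum over $J\in\mathcal J_b$. Since $k+j\in W_b$ for $0\le j\le n/8$, the first terms add up to at most $B(z^ka)\le1$. By (3), the second terms add up to at most $C\|a\|^2\le 4C$.

Consider the arcs $J$ over which the mean of $|a(\rho_Je^{it})|^2$ exceeds $4^{-r_J}$. They satisfy $\sum|J|4^{r_J}\le C$, so their mass is at most $\eta(L_0)$.

For the other arcs, Jensen's inequality gives
$$[\theta]_J+[\psi]_J=[a]_J\ge r_J\log2\ge L_J/64 .$$
If such an arc is not in $\mathcal E_n$, then $[\psi]_J\ge L_J/128$. By Lemma 11(c), these arcs have mass at most $C\delta$. ∎

For the arcs in $\mathcal E_n$ we use all the good times together.

**Lemma 9.** *Let $N$ be a multiple of $n$, and let the blocks be $(0,n],(n,2n],\dots,(N-n,N]$. If $\beta$ is the number of $\delta$-bad times, then*
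$$n\sum_bm_n(\mathcal J_b\cap\mathcal E_n)\le C\delta N+C_\theta\,\beta+o(N).$$
*Here $o(N)$ is a nonrandom term, as $N\to\infty$ with $n$ and $L_0$ fixed.*

*Proof.* Let $B'\le B$ be the form obtained by keeping only the arcs in $\mathcal E_n$. We regard it as a positive operator on $\ell^2(\mathbb Z)$, supported on the coordinates $[1,N]$. Its norm is at most a constant $C_n$. We estimate $\Delta=\log\det(I+B')$ in two ways.

*Lower bound.* Compressing $B'$ to the coordinates in $\bigcup_bV_b$ can only decrease the determinant. If $x$ is supported in $V_b$, then $\varphi_Jx$ is supported in $W_b$. So the compression is block diagonal, and its blocks are the Toeplitz matrices with symbols
$$w_b=\sum_{J\in\mathcal J_b\cap\mathcal E_n}|\varphi_J|^2 .$$
Szegő's inequality [14] states that the Toeplitz matrix $\Gamma_p(h)$ of size $p$ and symbol $h\ge0$ satisfies
$$\log\det\Gamma_p(h)\ge p\int\log h\,d\lambda. \tag{10}$$
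The arcs of $\mathcal J_b$ are disjoint, so (2) and (10) give
$$\Delta\ge\sum_b|V_b|\int\log(1+w_b)\,d\lambda\ge c\,n\sum_bm_n(\mathcal J_b\cap\mathcal E_n). \tag{11}$$

*Upper bound.* Let $\Theta$ be multiplication by $\theta$, which is unitary on $\ell^2(\mathbb Z)$. Let $\Pi$ be the projection onto the coordinates $[1,N]$, and put $A=\Theta^*B'\Theta$. By Fischer's inequality,
$$\Delta=\log\det(I+A)\le\log\det(I+\Pi A\Pi)+\operatorname{tr}\big((I-\Pi)A(I-\Pi)\big).$$
The trace is at most
$$C_n\|\Pi\Theta(I-\Pi)\|_{HS}^2=C_n\sum_j\min(j,N)|\theta_j|^2=o(N).$$

For each $k\in[1,N]$ choose $\psi_k\in H^2$ with $\psi_k(0)\neq0$. The vectors $\Pi z^k\psi_k$ form a triangular system with diagonal entries $\psi_k(0)$. Since $\Theta$ is lower triangular, truncating after time $N$ does not change $B'(z^k\theta\psi_k)$. Hadamard's inequality, applied to the Gram matrix of these vectors for the form $I+\Pi A\Pi$, gives
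$$\log\det(I+\Pi A\Pi)\le\sum_{k=1}^N\log\frac{\|\psi_k\|^2+B'(z^k\theta\psi_k)}{|\psi_k(0)|^2}. \tag{12}$$

At a good time we take the function in the definition of goodness. The corresponding term of (12) is at most $C\delta$.

At a bad time we take the outer function $\psi$ with
$$|\psi|^2=\frac1{1+w},\qquad w=\sum_{J\in\mathcal E_n}|\varphi_J|^2 .$$
The windows are disjoint, so $B'(z^k\theta\psi)\le\int w|\psi|^2d\lambda$, and the numerator in (12) is at most $1$. By (3) and (9), the term is at most
$$\int\log(1+w)\,d\lambda\le C+\sum_{J\in\mathcal E_n}|J^*|\log(1+64^{r_J})\le C\big(1+m_n(\mathcal E_n)\big)\le C_\theta .$$
Comparison with (11) proves the lemma. ∎

**Proof of Theorem 1.** (a) Take $L_0\ge L(\delta)$, $n\ge L_0^2$ and the blocks of Lemma 9. Since $|V_b|\ge n/3$, at most $3\beta/n$ of the windows $V_b$ contain no good time. Lemmas 8 and 9 give
$$\frac nN\sum_b\min\big(1,m_n(\mathcal J_b)\big)\le C\delta+\eta(L_0)+(3+C_\theta)\frac\beta N+o(1).$$
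Take expectations, use stationarity and Proposition 7, and let $N\to\infty$. Since $\delta$ is arbitrary,
$$\lim_{L_0\to\infty}\ \sup_{n\ge L_0^2}\mathbb E\min\big(1,D_n(L_0)\big)=0 .$$
Also $n^{-1}\sum_{k\le n}X_k^2\to\mathbb EX_0^2$ almost surely. Part (a) now follows from Lemma 12, by choosing first $L_0$ and then $K$.

(b) By Lemma 12, it is enough to show that
$$\lim_{L_0\to\infty}\limsup_{n\to\infty}D_n(L_0)\le C_1\kappa\quad\text{a.s.}$$
Suppose that the left side exceeds $C_1\kappa+3\varepsilon$ with probability $2p>0$. By (9), we can choose $\delta<p/6$ and then $L_0\ge L(\delta)$ so that

- the bound in Lemma 8 is less than $\varepsilon$;
- $m_n(\mathcal E_n)<C_1\kappa+\varepsilon$ for all $n\ge L_0^2$.

Then choose $n_1$ so that the event
$$H=\{D_n(L_0)>C_1\kappa+3\varepsilon\text{ for some }n\in[L_0^2,n_1]\}$$
has probability at least $p$.

We select blocks from left to right. Take the least $u\in[0,N-n_1]$ with $T^u\omega\in H$, and the least $n$ that witnesses this. Select $(u,u+n]$, and resume the search at $u+n$. The selection depends only on $X_1,\dots,X_N$. The total length of the blocks is at least $\#\{u\in[0,N-n_1]:T^u\omega\in H\}$.

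Every selected block has $m_n(\mathcal J_b\setminus\mathcal E_n)>2\varepsilon$. By Lemma 8, all times in its window $V_b$ are bad. The expected number of bad times is therefore at least $p(N-n_1)/3$. For large $N$ this contradicts Proposition 7. ∎

### 4.4. Proofs of Theorems 2 and 3

We need a pathwise form of Theorem A. For independent coefficients it goes back to Salem and Zygmund [22]; see also [3]. The product used in the proof is the one used in [22] and by McLeish [19].

**Proposition 10.** *Let the sequence be regular. Almost surely, for every piecewise continuous $w:[0,1]\to\mathbb C$,*
$$\Big(t,\ n^{-1/2}\sum_{k=1}^nw(k/n)X_ke^{ikt}\Big)\Rightarrow\big(t,\ \|w\|_2\sqrt{g(t)}\,\zeta\big)\quad\text{under }\lambda,$$
*where $\zeta$ is independent of $t$.*

*Proof.* By Parseval's identity and the ergodic theorem, the $L^2(\lambda)$ norm of the normalized sum tends to $\|w\|_2\|X_0\|_2$. This holds for any square integrable $X_0$. Moreover $X_0=\sum_{j\ge0}(P_0X_j)\circ T^{-j}$, and the map $X_0\mapsto\sqrt g$ is $1$-Lipschitz from $L^2(\mathbb P)$ to $L^2(\lambda)$.

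By approximation, we may therefore assume that $w$ is a fixed step function and that
$$X_0=\sum_{j=0}^md_j\circ T^{-j},\qquad\text{with }d_j=P_0d_j\text{ bounded}.$$
Then $\Phi=\sum_{j\le m}d_jz^j$. In the rest of this proof, constants may depend on these data.

Up to a uniform error $O(n^{-1/2})$, the real part of the normalized sum is $\sum_{k\le n}Y_k(t)$, where
$$Y_k(t)=n^{-1/2}\operatorname{Re}\big(w(k/n)e^{ikt}\,\Phi(e^{it})\circ T^k\big).$$
These are martingale differences, bounded by $Cn^{-1/2}$. Put $v=\|w\|_2^2\,g/4$. Since $w$ may be multiplied by any complex constant, it suffices to prove that, for each integer $l$,
$$\int e^{ilt}e^{i\sum Y_k}d\lambda\to\int e^{ilt}e^{-v}d\lambda\quad\text{a.s.} \tag{13}$$

The products $M_k=\prod_{j\le k}(1+iY_j)$ are uniformly bounded, and
$$e^{i\sum Y_k}=M_n\exp\Big(-\tfrac12\sum Y_k^2+O(n^{-1/2})\Big).$$
We use $(\operatorname{Re}x)^2=\frac12|x|^2+\frac12\operatorname{Re}x^2$. The ergodic theorem applies to the first part. The second part contributes $O(n^{-1/2})$ in $L^2(\lambda)$, by Parseval's identity. Hence $\frac12\sum Y_k^2\to v$ in $L^2(\lambda)$, almost surely. So (13) follows if
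$$\int h(M_n-1)\,d\lambda\to0\quad\text{a.s.},\qquad h=e^{ilt}e^{-v}.$$

This integral is the sum of the martingale differences $\Delta_k=i\int hM_{k-1}Y_k\,d\lambda$. Each $|\Delta_k|$ is at most $Cn^{-1/2}$ times the sum of the moduli of the Fourier coefficients of $hM_{k-1}$ at $\pm k,\dots,\pm(k+m)$. For $k'\le k$, Parseval's identity gives
$$\|M_k-M_{k'}\|\le C\Big\|\sum_{k'<j\le k}Y_j\Big\|+C\frac{k-k'}n\le C\sqrt{\frac{k-k'}n}.$$

Split $[1,n]$ into runs of length about $\sqrt n$, and in each run replace $M_{k-1}$ by its first value. By Bessel's inequality and the last estimate, each run contributes at most $C/n$ to $\sum|\Delta_k|^2$. Thus $\sum|\Delta_k|^2\le Cn^{-1/2}$ for every $\omega$. Burkholder's inequality gives $\mathbb E|\sum\Delta_k|^8\le Cn^{-2}$, and the Borel–Cantelli lemma applies. ∎

**Proof of Theorem 2.** Put $w(x)=e^{yx}$ and $R_n(t)=|S_n(t-iy/n)|^2/n$. Since $\int R_n\,d\lambda$ is almost surely bounded, the functions $\log^+R_n$ are uniformly integrable. By Proposition 10, almost surely
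$$\int\log\max(R_n,e^{-2K})\,d\lambda\to\int\mathbb E\log\max\big(\|w\|_2^2\,g\,|\zeta|^2,e^{-2K}\big)\,d\lambda .$$
The left side equals $\int\log R_n\,d\lambda+2\Lambda_n(K,y)$. As $K\to\infty$, the right side tends to the limit in (1). Theorem 1 completes the proof. ∎

**Proof of Theorem 3.** We use the following classical facts [14].

- The function $\hat g=2\pi\hat f_{n,p}$ has the same Fourier coefficients as $U_n$ up to order $p$, and $\int\log\hat g\,d\lambda=\log\hat\sigma^2_{n,p}$.
- $\det\Gamma_p(U_n)=\prod_{j<p}\hat\sigma^2_{n,j}$.
- The prediction errors $\sigma_j^2$ of order $j$ for the density $g$ decrease to $\sigma^2$.

By the ergodic theorem, each Fourier coefficient of $U_n$ converges almost surely to that of $g$. In particular $\hat\sigma^2_{n,j}\to\sigma_j^2$ for fixed $j$.

(a) **Step 1: the covariance matrix.** Let $p=2q_n$. We show that, in trace norm,
$$\|\Gamma_p(U_n)-\Gamma_p(g)\|_{\rm tr}=o(p)\quad\text{a.s.} \tag{14}$$
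Cut $[1,n]$ into $m$ nearly equal blocks $b$, and put $U_n^{(m)}=n^{-1}\sum_b|S_b|^2$.

We have $\Gamma_p(U_n)=n^{-1}\sum_lx_lx_l^{\top}$, where $x_l=(X_{l+1},\dots,X_{l+p})^\top$ and the data are extended by zeros. The matrix $\Gamma_p(U_n^{(m)})$ is the sum of the analogous expressions for the blocks. The two matrices differ only through the windows that meet two blocks. Their distance in trace norm is thus at most $(2p/n)\sum X_k^2$, where $k$ runs over the times within $p$ of a cut. Since $p=o(n)$, this is $o(p)$ by the ergodic theorem.

Proposition 10, applied to step functions, shows that the $m$ block sums are jointly asymptotically independent normal variables. Hence
$$\int\big|U_n^{(m)}-g\big|\,d\lambda=\int\big(U_n^{(m)}+g-2\min(U_n^{(m)},g)\big)d\lambda\to\mathbb E\Big|\frac1m\sum_{i\le m}|\zeta_i|^2-1\Big|\int g\,d\lambda ,$$
where the $\zeta_i$ are independent copies of $\zeta$. The limit tends to $0$ as $m\to\infty$. Since $\|\Gamma_p(h)\|_{\rm tr}\le p\int|h|\,d\lambda$, we obtain (14).

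**Step 2: the prediction error.** Write $\log x=\chi_1(x)-\chi_2(x)$, where
$$\chi_1(x)=\log\max(x,e^{-2K}),\qquad\chi_2(x)=\log^+(e^{-2K}/x).$$
The function $\chi_1$ is Lipschitz. By (14), Lidskii's inequality and (10),
$$p^{-1}\operatorname{tr}\chi_1(\Gamma_p(U_n))\ge\log\sigma^2-o(1).$$
The function $\chi_2$ is convex. The eigenvalues of $\Gamma_p(U_n)$ are $\int|v_i|^2U_n\,d\lambda$, for orthonormal polynomials $v_i$ with $\sum_i|v_i|^2=p$ on the circle. By Jensen's inequality,
$$p^{-1}\operatorname{tr}\chi_2(\Gamma_p(U_n))\le2\Lambda_n(K,0).$$
Therefore, almost surely,
$$\frac1{2q_n}\sum_{j<2q_n}\log\hat\sigma^2_{n,j}\ge\log\sigma^2-2\Lambda_n(K,0)-o(1).$$

The errors $\hat\sigma^2_{n,j}$ decrease in $j$. Hence $\hat\sigma^2_{n,p_n}\le\sigma^2+o(1)$, and the average of the first $q_n$ terms above is at most $\log\sigma^2+o(1)$. The other $q_n$ terms are at most $\log\hat\sigma^2_{n,q_n}$. It follows that
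$$\log\hat\sigma^2_{n,q_n}\ge\log\sigma^2-4\Lambda_n(K,0)-o(1).$$
Theorem 1 and monotonicity in $p$ give the assertion about $\hat\sigma^2_{n,p}$.

**Step 3: the spectral density.** Passing to subsequences in the case of convergence in probability, it suffices to prove a deterministic statement: if $\hat g\,d\lambda\to g\,d\lambda$ weakly and $\int\log\hat g\,d\lambda\to\int\log g\,d\lambda$, then $\hat g\to g$ in $L^1$.

Let $\Psi(x)=x-1-\log x$. For every continuous $h>0$,
$$\int\Psi(h\hat g)\,d\lambda\to\int\Psi(hg)\,d\lambda .$$
The limit can be made arbitrarily small, by taking $h$ close to a two-sided truncation of $1/g$. Since $\Psi(x)\ge c\min(1,(x-1)^2)$, both $h\hat g$ and $hg$ are then close to $1$ in measure. So $\hat g\to g$ in measure, and Scheffé's lemma gives convergence in $L^1$.

(b) Let $m=\lfloor cn\rfloor\le p$, and let $\mathsf F_m$ be the Fejér kernel of order $m$. With the data extended by zeros, the Cauchy–Schwarz inequality gives
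$$\mathsf F_m*\hat g=\mathsf F_m*U_n=\frac1{nm}\sum_l\Big|\sum_{l<k\le l+m}X_ke^{ikt}\Big|^2\ge\frac m{n+m}U_n .$$
Consequently
$$\int|\hat g-g|\,d\lambda\ge\int\Big(\frac{m}{n+m}U_n-g\Big)^+d\lambda-\int|\mathsf F_m*g-g|\,d\lambda .$$
By Proposition 10, the lower limit of the right side is at least $\mathbb E(\frac c{1+c}|\zeta|^2-1)^+\int g\,d\lambda>0$. ∎

## 5. Technical results

The first two lemmas use the canonical factorization [13]. Let $F$ be analytic in the unit disc, with $|F|\le1$ and $F(0)\ne0$. Then
$$\log\frac1{|F(z)|}=\int R(z,w)\,d\mu(w), \tag{15}$$
where $\mu$ is a positive measure on the closed disc, of total mass $\log(1/|F(0)|)$. For $|w|=1$, the kernel $R$ is the Poisson kernel. For $0<|w|<1$,
$$R(z,w)=\frac1{2\log(1/|w|)}\log\Big(1+\frac{(1-|z|^2)(1-|w|^2)}{|z-w|^2}\Big).$$
In both cases
$$R(z,w)\le\frac{1-|z|^2}{|z-w|^2}. \tag{16}$$

**Lemma 11.** *For $\alpha>0$, let $\Sigma(F,\alpha)$ be the sum of $|J|^2$ over all dyadic arcs with $|J|\le1/16$ and $[F]_J\ge\alpha|J|$.*

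(a) *If $F$ is as above, then $\Sigma(F,\alpha)\le C\alpha^{-1}\log(1/|F(0)|)$.*

(b) *If $F$ is a finite Blaschke product with $F(0)\neq0$, then $[F]_J\le C_F|J|$.*

(c) *If $\psi\in H^2$ and $\|\psi-1\|\le\delta\le1/2$, then $\Sigma(\psi,\alpha)\le C\delta/\alpha$.*

*Proof.* The mean of $R((1-|J|)e^{it},w)$ over $t\in J$ is at most
$$\frac{C|J|}{(|J|+|w-e^{it_J}|)^2}.$$
This follows from (16) if $1-|w|\le|J|/2$ or $|w-e^{it_J}|\ge10|J|$. In the remaining case, the logarithm in $R$ has bounded mean and $\log(1/|w|)\ge|J|/2$. The bound proves (b).

For (a), let $O_i(J)$ be the disc with center $e^{it_J}$ and radius $2^i|J|$. By (15),
$$[F]_J\le C|J|\sum_{i\ge0}\frac{\mu(O_i(J))}{4^i|J|^2}.$$
So if $[F]_J\ge\alpha|J|$, there is $i\ge0$ with
$$\mu(O_i(J))\ge c\,\alpha\,2^{3i/2}|J|^2. \tag{17}$$

Fix $i$. Among the arcs satisfying (17), select greedily, in order of decreasing length, arcs $J_0$ whose discs $O_i(J_0)$ are disjoint. Every arc satisfying (17) is no longer than some selected $J_0$ and lies within distance $C2^i|J_0|$ of it. The dyadic arcs associated in this way with one $J_0$ have $\sum|J|^2\le C2^i|J_0|^2$.

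By (17), the total for this $i$ is at most $C2^{-i/2}\alpha^{-1}\log(1/|F(0)|)$. Summing over $i$ proves (a).

For (c), let $h$ be the outer function with $|h|=\max(1,|\psi|)$ on the circle, and put $F=\psi/h$. Then $|F|\le1$ and $[F]_J\ge[\psi]_J$. Moreover
$$\log\frac1{|F(0)|}\le\int\log^+|\psi|\,d\lambda+\log\frac1{1-\delta}\le3\delta .$$
Now apply (a). ∎

The next estimate, of Cartan–Remez type, shows that only deep arcs can spoil uniform integrability.

**Lemma 12.** *Let $n\ge L_0^2$, $|y|\le L_0$, $D=D_n(L_0)$ and $V=n^{-1}\sum_{k\le n}X_k^2$. If $D<n/256$, then*
$$\Lambda_n(K,y)\le C\Big(D+\sqrt{DV/L_0}+\frac{L_0^2+V}K\Big).$$

*Proof.* Put $s=S_n/\sqrt n$, an entire function, and
$$s^*(t)=\sum_{m\ge0}(2n)^{-m}|s^{(m)}(t)| .$$
Parseval's identity gives $\|s^*\|\le2\sqrt V$. Taylor's formula gives $|s(w)|\le e^{2n|w-t|}s^*(t)$ for real $t$ and complex $w$. Write $\ell(t)=\log^+(1/|s(t-iy/n)|)$.

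Let $J$ be admissible and not deep. There is $t_0\in J^*$ with $|s(t_0)|>e^{-L_J}$. For a large absolute constant $C'$, consider the disc with center $t_0$ and radius $C'|J|$. The segment $J-iy/n$ lies in the concentric disc of half the radius. On the full disc,
$$|s|\le M:=e^{CL_J}\max\big(1,\inf_Js^*\big).$$

Rescale to the unit disc and apply (15) to $s/M$. The kernels $R(\cdot,w)$ are bounded in $L^2$ on segments contained in $|z|\le1/2$, uniformly in $w$. For $|w|\ge3/4$ this follows from (16), and otherwise the singularity is logarithmic. Minkowski's inequality yields
$$\Big(\frac1{|J|}\int_J\ell^2\,d\lambda\Big)^{1/2}\le C\log\frac M{|s(t_0)|}\le C\big(L_J+\inf_Js^*\big). \tag{18}$$

Since $D<n/256$, no deep arc has length $1/16$. So the parent of each maximal deep arc $J$ is admissible and not deep. Applying (18) to the parent gives
$$\int_J\ell\,d\lambda\le C|J|L_J+C\int_Js^*d\lambda .$$
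The maximal deep arcs have total length at most $D/L_0$. Together they contribute at most $C(D+\sqrt{DV/L_0})$ to $\Lambda_n(K,y)=\int(\ell-K)^+d\lambda$.

The rest of the circle is a union of disjoint arcs that are not deep and have $L_0\le L_J<2L_0$. By (18), the integral of $\ell^2$ over this set is at most $C(L_0^2+V)$. Finally, $(\ell-K)^+\le\ell^2/K$. ∎

The last lemma bounds the effect of an initial enlargement of the filtration by the entropy of the added information. This principle is classical; see Yor [24].

**Lemma 13.** *Let $\mathcal N$ take at most $e^{\varepsilon N}$ values. Let $\tilde P_k$ be the martingale projections of $\mathcal G_k=\mathcal F_k\vee\sigma(\mathcal N)$. For each fixed $j\ge0$,*
$$\frac1N\sum_{k=1}^N\|\tilde P_kX_{k+j}-P_kX_{k+j}\|_2^2\to0\qquad\text{as }\varepsilon\to0,$$
*uniformly in $N$ and $\mathcal N$.*

*Proof.* By truncation we may assume that $X_0$ is bounded. Let $p_k(\nu)=\mathbb P(\mathcal N=\nu|\mathcal F_k)$, and let $h_k$ be the conditional entropy of $\mathcal N$ given $\mathcal F_k$. The sequence $h_k$ is nonincreasing and lies in $[0,\varepsilon N]$.

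Let $Y$ be bounded and $\mathcal F_{k+m}$-measurable. On the event $\{\mathcal N=\nu\}$,
$$\mathbb E(Y|\mathcal G_k)-\mathbb E_kY=\frac{\mathbb E_k\big[Y(p_{k+m}(\nu)-p_k(\nu))\big]}{p_k(\nu)} .$$
The expected relative entropy of $p_{k+m}$ with respect to $p_k$ is $h_k-h_{k+m}$. By Pinsker's inequality,
$$\|\mathbb E(Y|\mathcal G_k)-\mathbb E_kY\|_2^2\le2\|Y\|_\infty^2\,\mathbb E\sum_\nu|p_{k+m}(\nu)-p_k(\nu)|\le2\|Y\|_\infty^2\sqrt{2(h_k-h_{k+m})}.$$
Since $\sum_k(h_k-h_{k+m})\le m\varepsilon N$, the average of the square root over $N$ values of $k$ is at most $\sqrt{2m\varepsilon}$. Apply this to $Y=X_{k+j}$, at time $k$ with $m=j$ and at time $k-1$ with $m=j+1$. ∎

## References

[1] An, H.-Z., Chen, Z.-G. and Hannan, E.J. (1982). Autocorrelation, autoregression and autoregressive approximation. *Ann. Statist.* **10**.

[2] Angst, J., Nguyen, O. and Poly, G. (2024). Roots of random trigonometric polynomials with general dependent coefficients. arXiv:2409.15057.

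[3] Angst, J. and Poly, G. (2021). Variations on Salem–Zygmund results for random trigonometric polynomials: application to almost sure nodal asymptotics. *Electron. J. Probab.* **26**.

[4] Barrera, D. and Peligrad, M. (2016). Quenched limit theorems for Fourier transforms and periodogram. *Bernoulli* **22** 275–301.

[5] Berk, K.N. (1974). Consistent autoregressive spectral estimates. *Ann. Statist.* **2**.

[6] Björklund, M. (2026). Completely positive entropy and Fourier central limit theorems for stationary random measures. arXiv:2608.22342.

[7] Bradley, R.C. (2005). Basic properties of strong mixing conditions. A survey and some open questions. *Probab. Surv.* **2** 107–144.

[8] Chen, Z.-G. and Hannan, E.J. (1980). The distribution of periodogram ordinates. *J. Time Series Anal.* **1**.

[9] Choi, S. and Erdélyi, T. (2014). Average Mahler's measure and $L_p$ norms of Littlewood polynomials. *Proc. Amer. Math. Soc. Ser. B* **1**.

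[10] Cohen, G. and Conze, J.-P. (2013). The CLT for rotated ergodic sums and related processes. *Discrete Contin. Dyn. Syst.* **33**.

[11] Davis, H.T. and Jones, R.H. (1968). Estimation of the innovation variance of a stationary time series. *J. Amer. Statist. Assoc.* **63**.

[12] Faÿ, G. (2008). Moment bounds for non-linear functionals of the periodogram. arXiv:0807.5096.

[13] Garnett, J.B. (1981). *Bounded Analytic Functions*. Academic Press.

[14] Grenander, U. and Szegő, G. (1958). *Toeplitz Forms and Their Applications*. Univ. California Press.

[15] Hannan, E.J. and Nicholls, D.F. (1977). The estimation of the prediction error variance. *J. Amer. Statist. Assoc.* **72**.

[16] Ibragimov, I. and Zeitouni, O. (1997). On roots of random polynomials. *Trans. Amer. Math. Soc.* **349**.

[17] Janas, D. and von Sachs, R. (1995). Consistency for non-linear functions of the periodogram of tapered data. *J. Time Series Anal.* **16**.

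[18] Kawada, S. (2026). Universal radial laws for random polynomials: Erdős Problem #522 and non-universal fluctuations. arXiv:2610.11324.

[19] McLeish, D.L. (1974). Dependent central limit theorems and invariance principles. *Ann. Probab.* **2**.

[20] Nazarov, F., Nishry, A. and Sodin, M. (2013). Log-integrability of Rademacher Fourier series, with applications to random analytic functions. arXiv:1301.0529.

[21] Peligrad, M. and Wu, W.B. (2010). Central limit theorem for Fourier transforms of stationary processes. *Ann. Probab.* **38**.

[22] Salem, R. and Zygmund, A. (1954). Some properties of trigonometric series whose terms have random signs. *Acta Math.* **91**.

[23] Yakir, O. (2021). Approximately half of the roots of a random Littlewood polynomial are inside the disk. *Studia Math.* **261**.

[24] Yor, M. (1985). Entropie d'une partition, et grossissement initial d'une filtration. In *Lecture Notes in Math.* **1118**. Springer.
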